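\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Extremes in a Wiener chaos]{Extremes of stationary sequences in a
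Wiener chaos: exact tails, cluster shapes and the boundary of long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G70, 60F17; Secondary 60H07, 60G22.}

\keywords{Extreme value theory, long range dependence, Wiener chaos, Hermite
process, semi-exponential distributions, Berman's condition, random
sup-measure.}

\begin{abstract}
Stationary sequences of multiple Wiener--It\^o integrals, such as the
increments of Hermite processes, are basic models of long range dependence.
From order three on, their tails are semi-exponential. We describe their
extremes for every order, without assuming that the kernel is finite
dimensional or has non-degenerate maxima. We first find the exact asymptotics
of the marginal tail. We then extend Berman's theorem to every Wiener chaos:
if the covariance of the squares at lag $t$ is $o((\log t)^{-2})$, the extremes
form a Poisson process of finite clusters and the maxima have a Gumbel limit.
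This rate is sharp. At the critical rate the clusters are displaced by a
Gaussian field indexed by the maximizers of the kernel, and non-Gumbel limits
appear.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the largest values of stationary sequences
$X_t=I_q(f_t)$ of multiple Wiener--It\^o integrals of a fixed order $q$. For
$q\ge3$ such sequences have semi-exponential tails, with exponent $2/q$, and
their memory can be arbitrarily long. The best known examples are the
increments of the Hermite processes, which are the limits in the non-central
limit theorems of \citet{DM} and \citet{Taqqu}.

\citet{CS21} ask two things about stationary processes with semi-exponential
tails and long memory: what their extremal clusters look like, and whether one
large value of the driving noise accounts for an extreme. They answer both for
a family of infinitely divisible processes generated by null recurrent Markov
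chains. There, several large Poisson jumps cooperate, and a cluster spreads
unequal values over a stable regenerative set. Clusters carried by such sets
also occur for heavier tails; see \citet{LS}, \citet{SW}, \citet{CS20} and
\citet{Chen}. The Hermite processes have tails of the same type, and they can
be built from the same regenerative sets \citep{SBai}. It is natural to put
the two questions to them, and to Wiener chaos in general.

For $q=1$ the answers are classical. If the correlations of a stationary
Gaussian sequence are $o(1/\log t)$, its maxima have a Gumbel limit
\citep{Berman}. If they are asymptotic to a multiple of $1/\log t$, the limit
acquires an independent normal shift \citep{MY}. Much less is known for higher
orders, even about a single variable. The logarithmic asymptotics of the tail
are due to \citet{Borell}; see also \citet{Ledoux} and, for Hermite variables,
\citet{Mold}. The two-sided bounds of \citet{Latala} are sharp up to constants
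in the exponent. Exact asymptotics are available for $q=2$
\citep{Zolotarev,Imkeller}, and for homogeneous functions of finitely many
Gaussian variables whose maxima on the sphere form a non-degenerate manifold
\citep{HKP}. The work on high excursions of Gaussian chaos processes has the
same finite dimensional setting; see \citet{LBai} and its references. We are
not aware of an extremal limit theorem for the increments of any non-Gaussian
Hermite process.

Our results hold for every order $q\ge2$. Let $\lambda$ be the maximum of
$\ip{f_0}{h^{\otimes q}}$ over the unit ball, assume that $\lambda>0$, and let
$K$ be the set of maximizers.
\begin{enumerate}[label=(\roman*)]
\item With no further assumption on the kernel,
\[
\PP\{X_0>\lambda u^q\}\sim c\,u^{\gamma}(\log u)^k e^{-u^2/2}
\]
for some $c>0$, rational $\gamma$ and integer $k\ge0$. A large value is caused
by one large displacement of the noise, in a random direction from $K$
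(Theorems \ref{thm:tail} and \ref{thm:joint}).
\item If $\Cov(X_0^2,X_t^2)=o((\log t)^{-2})$, the extremes converge to a
Poisson process of finite clusters, the extremal index is positive, and the
maxima have a Gumbel limit (Theorem \ref{thm:berman}). The increments of every
Hermite process have the same extremal limit as an independent sequence
(Corollary \ref{cor:hermite}).
\item At the logarithmic boundary, each cluster is displaced by the value of
one Gaussian field on $K$ at the direction of that cluster (Theorem
\ref{thm:critical}).
\end{enumerate}
For $q=1$ the condition in (ii) is exactly Berman's. The covariance of the
squares is known to characterize independence and asymptotic independence of
multiple integrals \citep{RS,NR}, and the ordinary covariance cannot replace
it here. Thus, in a Wiener chaos, polynomially decaying dependence never
produces the macroscopic clusters that it produces in the Poisson model of
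\citet{CS21}.

For (i) we reduce a Gaussian integral to a finite dimensional Laplace
integral. Reductions of this kind go back to \citet{ER} and
\citet{Bolthausen}. In our case the reduced phase is analytic. This is the
source of the powers and logarithms, as in \citet{AGV}, and it lets us use a
theorem of \citet{CLR} in place of a non-degeneracy assumption. For (ii) and
(iii) we need a substitute for the normal comparison lemma \citep{LLR}. We
interpolate between copies of the underlying noise; see \citet{NPV} for other
comparison inequalities on Wiener space. The classical argument then appeals
to the explicit bivariate normal density. We show instead that a smoothed
probability of two exceedances satisfies a closed differential inequality.

Section \ref{sec:pre} collects the facts on Wiener chaos, states the results
on tails and constructs the limiting objects. The extremal limit theorems are
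stated and proved in Section \ref{sec:main}. The results on tails are proved
in Appendix \ref{sec:appA}, with the help of a lemma from Appendix
\ref{sec:appB}.

Two cases are left out. One is $\lambda=0$. For a nonzero kernel this can
happen only when $q$ is even, and our results then apply to $-X_t$. The other
is dependence that decays more slowly than in (iii).

We write $|\cdot|$ for the norm of a Hilbert space, $\|\cdot\|_{\HS}$ for the
Hilbert--Schmidt norm and $\|\cdot\|_r$ for the norm of $L^r(\PP)$. The symbol
$\sim$ means that a ratio tends to one, $\Rightarrow$ is weak convergence, and
$C$ is a finite constant that may change between occurrences.

\section{Preliminaries}\label{sec:pre}

\subsection{Wiener Chaos}\label{sec:chaos}
Our references are \citet{Janson} and \citet{NP}. Let $W$ be an isonormal
Gaussian process over a real separable Hilbert space $\HH$, which we may take
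to be infinite dimensional. For a symmetric tensor $f\in\HH^{\odot j}$, let
$I_j(f)$ be its multiple integral. Thus $I_j(h^{\otimes j})=H_j(W(h))$ for
$|h|=1$, where $H_j$ is the monic Hermite polynomial. We denote contractions by
$\otimes_r$ and the Malliavin derivative by $D$. Hypercontractivity gives
\begin{equation}\label{eq:hyper}
\|I_j(f)\|_r\le r^{j/2}\sqrt{j!}\,|f|,\qquad r\ge2,
\end{equation}
also for kernels with values in a Hilbert space. A shift of the noise by
$h\in\HH$ acts by
\begin{equation}\label{eq:shift}
I_q(f)(W+h)=\sum_{j=0}^q\binom qj I_j\bigl(f\otimes_{q-j}h^{\otimes(q-j)}\bigr).
\end{equation}
The formula for the covariance of squares in \citet[Section 3]{NR} shows that
\begin{equation}\label{eq:NR}
\max_{1\le r\le q}|f\otimes_rg|^2\le\Cov\bigl(I_q(f)^2,I_q(g)^2\bigr)
\le C_q\max_{1\le r\le q}|f\otimes_rg|^2 .
\end{equation}

Let $A$ be a self-adjoint operator with $0\le A\le\Id$. Jointly Gaussian copies
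$W^1,W^2,\dots$ of $W$ will be called \emph{$A$-coupled} if
$\EE W^i(h)W^j(g)=\ip h{Ag}$ for $i\ne j$. If $A=\Pi$ is an orthogonal
projection, the copies share their restriction $\Pi W$ to the range of $\Pi$,
and they are conditionally independent given it. Suppose that
$A_\tau=A_0+\tau A'$ lies between $0$ and $\Id$ for $0\le\tau\le1$, and write
$\EE_\tau$ for expectation under the $A_\tau$-coupling. For finitely many
bounded $\Phi_i\in\mathbb D^{1,2}$,
\begin{equation}\label{eq:interp}
\frac{d}{d\tau}\EE_\tau\prod_i\Phi_i(W^i)=\sum_{i<j}\EE_\tau\Bigl[
\ip{D\Phi_i(W^i)}{A'D\Phi_j(W^j)}\prod_{l\ne i,j}\Phi_l(W^l)\Bigr],
\end{equation}
in the integrated sense. For smooth cylindrical $\Phi_i$ this is the usual
Gaussian interpolation formula. The general case follows by bounded
approximation in $\mathbb D^{1,2}$.

Let $F=I_q(f)$ and $G=I_q(g)$, and let $W^1,W^2$ be $A$-coupled. The product
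formula, applied in the Gaussian space spanned by both copies, writes
$\ip{DF(W^1)}{A'DG(W^2)}$ as a sum of multiple integrals of orders $2q-2r$,
$1\le r\le q$. In the $r$th kernel, one pair of variables is contracted through
$A'$ and $r-1$ pairs through $A$. By \eqref{eq:hyper}, for $u\ge2$,
\begin{equation}\label{eq:grad}
\bigl\|\ip{DF(W^1)}{A'DG(W^2)}\bigr\|_{u^2}\le C_q\sum_{r=1}^qu^{2q-2r}
\bigl|f\otimes_r(A'\otimes A^{\otimes(r-1)})g\bigr|,
\end{equation}
where the operators act on the contracted variables.

\subsection{Tails of Multiple Integrals}\label{sec:tails}
From now on $q\ge2$. For $f\in\HH^{\odot q}$ put
\[
p_f(h)=\ip f{h^{\otimes q}},\qquad \lambda(f)=\max_{|h|\le1}p_f(h),\qquad
K(f)=\{h:|h|=1,\ p_f(h)=\lambda(f)\}.
\]
The function $p_f$ is weakly continuous on the unit ball, so $K(f)$ is nonempty
and compact when $\lambda(f)>0$. Let $S_f:\HH^{\odot(q-1)}\to\HH$ be the
Hilbert--Schmidt operator $S_f\varphi=f\otimes_{q-1}\varphi$. The Lagrange
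condition at a maximizer reads
\begin{equation}\label{eq:lagrange}
q^{-1}\nabla p_f(h)=S_fh^{\otimes(q-1)}=\lambda(f)h,\qquad h\in K(f).
\end{equation}
The next two theorems do not involve stationarity. Their proofs are in
Appendix \ref{sec:appA}.

\begin{theorem}\label{thm:tail}
Let $f\in\HH^{\odot q}$ satisfy $\lambda(f)>0$. There are $c>0$, a rational
number $\gamma$ and an integer $k\ge0$ such that
\begin{equation}\label{eq:tail}
\PP\{I_q(f)>\lambda(f)u^q\}\sim c\,u^\gamma(\log u)^ke^{-u^2/2},
\qquad u\to\infty.
\end{equation}
\end{theorem}

In particular, $I_q(f)$ is in the Gumbel maximum domain of attraction. For
$q\ge3$ its tail is semi-exponential in the precise sense of \citet{CS21}, with
exponent $2/q$.

\begin{theorem}\label{thm:joint}
Let $X_t=I_q(f_t)$, $t\in\bbz$, with $\lambda(f_0)=1$ and $\lambda(f_t)\le1$ for
all $t$. There are a random element $\Xi$ of $K(f_0)$ and a random sequence
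$\Delta=(\Delta_t)_{t\in\bbz}$ with entries in $[-\infty,\infty)$ that have the
following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Delta_0=0$, and $\Delta_t=-\infty$ unless $p_{f_t}(\Xi)=1$.
\item For any finite family of kernels $g_l\in\HH^{\odot j_l}$, conditionally on
$X_0>u^q$,
\[
\Bigl(\Bigl(\frac{X_t-u^q}{qu^{q-2}}\Bigr)_t,\
\bigl(u^{-j_l}I_{j_l}(g_l)\bigr)_l\Bigr)\Rightarrow
\Bigl((\mathcal E+\Delta_t)_t,\ \bigl(\ip{g_l}{\Xi^{\otimes j_l}}\bigr)_l\Bigr)
\]
in finite dimensional distributions as $u\to\infty$. Here $\mathcal E$ is
standard exponential and independent of $(\Xi,\Delta)$.
\end{enumerate}
\end{theorem}

Taking $j_l=1$ shows that, given an exceedance, the noise looks to first order
like the single vector $u\Xi$. This is the form that the single large jump
principle takes in a Wiener chaos.

\begin{remark}
Fractional powers and logarithms do occur. By \eqref{eq:master} below, the form
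$p_f=(x^2+y^2)^2-y^4$ gives $(\gamma,k)=(-1/2,0)$, and the form
$p_f=(x^2+y^2+z^2)^2-y^2z^2$ gives $(\gamma,k)=(0,1)$.
\end{remark}

\subsection{Extremal Clusters}\label{sec:clusters}
We now consider stationary sequences.

\begin{assumption}\label{ass:main}
The sequence $X_t=I_q(f_t)$, $t\in\bbz$, is strictly stationary,
$\lambda(f_0)=1$, and $\rho(t):=\Cov(X_0^2,X_t^2)^{1/2}\to0$ as $t\to\infty$.
\end{assumption}

The value $1$ is only a normalization of a positive $\lambda(f_0)$. Stationarity
and Theorem \ref{thm:tail} give $\lambda(f_t)\le1$, so Theorem \ref{thm:joint}
applies. Write $K=K(f_0)$ and $S_t=S_{f_t}$. If $h\in K$ and $p_{f_t}(h)=1$, then
by \eqref{eq:lagrange} and \eqref{eq:NR},
\[
1=\ip{S_0h^{\otimes(q-1)}}{S_th^{\otimes(q-1)}}\le\|S_0^*S_t\|_{\HS}
=|f_0\otimes_1f_t|\le\rho(t).
\]
Hence there is an integer $m\ge1$ with
\begin{equation}\label{eq:range}
\Delta_t=-\infty\quad\text{a.s. for all }|t|\ge m.
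\end{equation}

With $c,\gamma,k$ as in \eqref{eq:tail}, define for large $n$
\begin{equation}\label{eq:norming}
\begin{gathered}
u_n^2=2\log n+\gamma\log(2\log n)+2k\log\bigl(\tfrac12\log\log n\bigr)+2\log c,\\
b_n=u_n^q,\qquad a_n=qu_n^{q-2},\qquad Z_t=Z_{t;n}=(X_t-b_n)/a_n .
\end{gathered}
\end{equation}
Since $(b_n+a_nx)^{2/q}=u_n^2+2x+o(1)$, Theorem \ref{thm:tail} gives
$n\PP\{Z_0>x\}\to e^{-x}$. Let $\phi(z,v)$ be a bounded continuous function of
finitely many coordinates that vanishes when $z_0\le x_0$, for some
$x_0\in\bbr$. Theorem \ref{thm:joint}, applied at the level $b_n+a_nx_0$, gives
\begin{equation}\label{eq:local}
n\,\EE\phi\bigl(Z,(u_n^{-j_l}I_{j_l}(g_l))_l\bigr)\to\int_\bbr e^{-x}\,
\EE\phi\bigl(x+\Delta,(\ip{g_l}{\Xi^{\otimes j_l}})_l\bigr)\,dx .
\end{equation}

Define a measure on sequences by $\mm=\int_\bbr e^{-x}\PP\{x+\Delta\in\cdot\}dx$.
Let $\mathcal A$ be the set of sequences whose maximum is first attained at the
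index $0$, and put
\[
\vartheta=\PP\{\Delta\in\mathcal A\}.
\]
The following identity is the additive form of a standard one for regularly
varying sequences; compare \citet{DH} and \citet{BS}.

\begin{lemma}\label{lem:cluster}
If $F\ge0$ is measurable and vanishes when $z_0=-\infty$, then
\[
\int F\,d\mm=\int_{\mathcal A}\sum_{j\in\bbz}F(z_{\cdot+j})\,\mm(dz).
\]
Moreover, $\vartheta\ge1/(2m)$.
\end{lemma}

\begin{proof}
Apply stationarity and \eqref{eq:local} to functions that vanish unless both
$z_0$ and $z_j$ exceed some level. This gives
\[
\int\phi(z)\one_{\{z_j>-\infty\}}\,\mm(dz)
=\int\phi(z_{\cdot-j})\one_{\{z_{-j}>-\infty\}}\,\mm(dz),
\]
first for such functions and then for all measurable $\phi\ge0$. Take
$\phi(z)=F(z)\one_{\mathcal A}(z_{\cdot+j})$ and sum over $j$ to get the
identity. For $F=\one_{\{z_0>0\}}$ it yields $1\le2m\vartheta$, by
\eqref{eq:range}.
\end{proof}

Let $(\Xi^*,\Delta^*)$ have the law of $(\Xi,\Delta)$ given
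$\Delta\in\mathcal A$. We call $\Xi^*$ the \emph{direction} and $\Delta^*$ the
\emph{shape} of a cluster. Shapes can be random. For example, let
$X_t=H_3(\xi_t)+H_3(\xi_{t+1})+\xi_tH_2(\eta_t)$, where all the $\xi_t$ and
$\eta_t$ are independent standard normal. A large $\xi_0$ lifts both $X_{-1}$ and
$X_0$, and their difference in units of $a_n$ is close to $H_2(\eta_0)/3$.

\subsection{Point Processes and Random Sup-Measures}\label{sec:rsm}
Let $(T_i,P_i)_{i\ge1}$ be the points of a Poisson process on
$\bbr_+\times\bbr$ with mean measure $\vartheta\,dr\,e^{-x}dx$. Mark them with
independent copies $(\Xi_i^*,\Delta_i^*)$ of $(\Xi^*,\Delta^*)$. On
$\bbr_+\times(-\infty,\infty]$ define
\begin{equation}\label{eq:N}
\mathcal N_n=\sum_{t\ge1}\delta_{(t/n,\,Z_t)},\qquad
\mathcal N=\sum_{i\ge1}\sum_{j\in\bbz}\delta_{(T_i,\,P_i+\Delta^*_{i,j})},
\end{equation}
where points at height $-\infty$ are discarded. For open $O\subset\bbr_+$ let
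\[
\mathcal M_n(O)=\sup\{X_t:t\in\bbn\cap nO\},\qquad
\mathcal M(O)=\sup\{P_i:T_i\in O\}.
\]
These are random elements of the space $\mathrm{SM}(\bbr_+)$ of sup-measures
with the sup-vague topology \citep{OTV}. The sup-measure $\mathcal M$ takes
independent values on disjoint sets, and
$\PP\{\mathcal M(O)\le x\}=\exp\{-\vartheta\,\mathrm{Leb}(O)e^{-x}\}$. Weak
convergence in $\mathrm{SM}(\bbr_+)$ follows from joint convergence of the
values on bounded open intervals. Since $\mathcal M_n(O)\le b_n+a_nx$ exactly
when $\mathcal N_n(O\times(x,\infty])=0$, each statement on sup-measures below
is a consequence of the accompanying statement on point processes.

\section{Extremal Limit Theorems for Stationary Sequences in a Wiener Chaos}
\label{sec:main}

The first theorem is Berman's theorem for a chaos of arbitrary order.

\begin{theorem}\label{thm:berman}
Let Assumption \ref{ass:main} hold, and suppose that
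\begin{equation}\label{eq:berman}
(\log t)^2\,\Cov(X_0^2,X_t^2)\to0,\qquad t\to\infty.
\end{equation}
Then $\mathcal N_n\Rightarrow\mathcal N$ in the vague topology, and
$(\mathcal M_n-b_n)/a_n\Rightarrow\mathcal M$ in $\mathrm{SM}(\bbr_+)$. In
particular, the sequence has extremal index $\vartheta\in(0,1]$ and
\[
\PP\Bigl\{\max_{1\le t\le n}X_t\le b_n+a_nx\Bigr\}\to\exp\{-\vartheta e^{-x}\},
\qquad x\in\bbr .
\]
\end{theorem}

The increments of the Hermite process of order $q$ with Hurst index
$1-q(1-\beta)/2$, where $1-1/q<\beta<1$, correspond to $\HH=L^2(\bbr)$ and
\begin{equation}\label{eq:hermite}
f_t(x_1,\dots,x_q)=c_0\int_t^{t+1}\prod_{j=1}^q(s-x_j)_+^{\beta/2-1}\,ds .
\end{equation}
The kernel is nonnegative, so we can choose $c_0>0$ to make $\lambda(f_0)=1$.

\begin{corollary}\label{cor:hermite}
For the increments of a Hermite process of any order $q\ge2$ and any Hurst index
in $(1/2,1)$, we have $\vartheta=1$, and $\mathcal N_n$ converges to the Poisson
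process with mean measure $dr\,e^{-x}dx$.
\end{corollary}

The second theorem describes the boundary of \eqref{eq:berman}. Here the
sequence is generated by a shift of the Gaussian noise.

\begin{assumption}\label{ass:critical}
There are an orthogonal operator $U$ on $\HH$ and $f\in\HH^{\odot q}$ with
$\lambda(f)=1$ such that $f_t=(U^t)^{\otimes q}f$. With $S=S_f$, the operators
$(\log|t|)\,S^*U^tS$ converge in Hilbert--Schmidt norm to an operator $B$ as
$|t|\to\infty$.
\end{assumption}

This implies Assumption \ref{ass:main}. Indeed, let $\HH_0$ be the closure of
the range of $S$. Then $\ip h{U^th'}\to0$ for $h,h'\in\HH_0$, and
$f\in\HH_0^{\otimes q}$. Approximating $f$ by finite sums of elementary tensors
shows that $|f\otimes_rf_t|\to0$ for $r\ge1$, and \eqref{eq:NR} applies. By
\eqref{eq:lagrange}, the limit
\[
\Sigma(h,h')=\lim_{t\to\infty}(\log t)\ip h{U^th'}
=\ip{h^{\otimes(q-1)}}{B\,h'^{\otimes(q-1)}},\qquad h,h'\in K,
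\]
exists. We will see that $B$ is self-adjoint and nonnegative. Let $G$ be a
measurable centered Gaussian field on $K$ with covariance $\Sigma$, independent
of the objects in Section \ref{sec:rsm}. Put
\[
Y(h)=\sqrt2\,G(h)-\Sigma(h,h),\qquad
\Lambda=\int_Ke^{Y(h)}\,\PP\{\Xi^*\in dh\}.
\]

\begin{theorem}\label{thm:critical}
Under Assumption \ref{ass:critical},
\begin{equation}\label{eq:cox}
\mathcal N_n\Rightarrow\sum_{i\ge1}\sum_{j\in\bbz}
\delta_{(T_i,\,P_i+Y(\Xi_i^*)+\Delta^*_{i,j})}
\end{equation}
in the vague topology, and
$(\mathcal M_n-b_n)/a_n\Rightarrow\mathcal M+\log\Lambda$ in
$\mathrm{SM}(\bbr_+)$.
\end{theorem}

\begin{remark}\label{rk:sharp}
In Theorem \ref{thm:critical} the maximum has the limiting distribution function
$\EE\exp\{-\vartheta\Lambda e^{-x}\}$. If this is of Gumbel type, then
$\EE e^{-s\Lambda}=e^{-Cs^\alpha}$ for some $\alpha>0$, and $\EE\Lambda=1$ forces
$\Lambda=1$ a.s. Now $\EE\Lambda^2=\EE e^{2\Sigma(\Xi_1^*,\Xi_2^*)}$, and all
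powers of $\Sigma$ are nonnegative definite. The limit is therefore of Gumbel
type only if $\Sigma$ vanishes on the support of $\Xi^*$.

Let $(\xi_t)$ be a standard stationary Gaussian sequence with correlations
asymptotic to $1/\log t$. For $X_t=H_q(\xi_t)$ we have
$\Cov(X_0^2,X_t^2)=O((\log t)^{-2})$ and $\Sigma(h,h)=1$ on $K$. So
\eqref{eq:berman} cannot be relaxed to boundedness, for any $q$. If $(\eta_t)$ is
an independent standard Gaussian white noise, then $X_t=2\xi_t\eta_t$ is an
uncorrelated sequence with $\Sigma(h,h)=1/2$ on $K$. So no decay of
$\Cov(X_0,X_t)$ guarantees a Gumbel limit.
\end{remark}

Both theorems rest on two propositions, which we now prepare. We work on the
time interval $[0,1]$; for $[0,T]$ one only multiplies the ranges of the time
indices by $T$. We abbreviate $u=u_n$, so that $u^2\sim2\log n$. Put
\[
\rho_1(t)=\sup_{s\in\bbz}\|S_s^*S_{s+t}\|_{\HS}\le\rho(t).
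\]
In the setting of either theorem there is $M<\infty$ with $\rho_1(t)\le M/\log t$
for $t\ge2$. Call a sequence of orthogonal projections $\Pi=\Pi_n$
\emph{admissible} if
\begin{equation}\label{eq:adm}
\pi_n:=\max_{1\le t\le2n}\|\Pi S_t\|_{\HS}\to0,\qquad
\max_{1\le s,t\le2n}\|S_s^*\Pi S_t\|_{\HS}\le\frac M{\log n}
\ \text{ for large }n .
\end{equation}
The range of $\Pi$ will carry the part of the noise that distant extremes share.
Until the end of this section, constants may depend on the sequence $(X_t)$, on
$M$ and on the test function $g$ below. Those in the two propositions do not
depend on $\Pi$. Let
\[
A_\tau=\Pi+\tau(\Id-\Pi),\qquad w(z)=\bigl(1+e^{-3qz}\bigr)^{-1}.
\]

\begin{proposition}\label{prop:two}
Let $\Pi$ be admissible. For large $n$, all $1\le s,t\le2n$ and $0\le\tau\le1$,
and any random variable $V$, the $A_\tau$-coupling satisfies
\[
\EE_\tau\bigl[w(Z_s(W^1))\,w(Z_t(W^2))\,|V|\bigr]
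\le C\,n^{-2+C_*\tau\rho_1(t-s)}\,\|V\|_{u^2},
\]
where $C_*$ depends only on $q$.
\end{proposition}

Enlarge the integer $m$ in \eqref{eq:range} so that $C_*\rho_1(t)\le1/4$ for
$|t|\ge m$. Fix a continuous function $g\ge0$ on $\bbr_+\times(-\infty,\infty]$
that has bounded continuous first derivatives and vanishes outside
$[0,1]\times(x_0,\infty]$, for some $x_0\in\bbr$. Set $g(r,-\infty)=0$. It is
enough to prove convergence of $\EE e^{-\mathcal N_n(g)}$ for such $g$. Define
\[
F_r(z)=\bigl(1-e^{-g(r,z_0)}\bigr)\exp\Bigl\{-\sum_{j=1}^mg(r,z_j)\Bigr\},
\qquad \Psi_t=F_{t/n}(Z_{t+\cdot}).
\]
The function $F_r(z)$ and its first derivatives in $r$ and $z$ are bounded by
$C\one_{\{z_0>x_0\}}$, and hence by $Cw(z_0)$.

\begin{proposition}\label{prop:comp}
Let $\Pi$ be admissible, and put
\[
\vep(\Pi)=\limsup_{n\to\infty}\ \max_{\substack{1\le s,t\le n\\|t-s|\ge n/\log n}}
(\log n)\,\|S_s^*(\Id-\Pi)S_t\|_{\HS}.
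\]
Then
\[
\limsup_{n\to\infty}\Bigl|\EE e^{-\mathcal N_n(g)}
-\EE\exp\Bigl\{-\sum_{t=1}^n\EE[\Psi_t\mid\Pi W]\Bigr\}\Bigr|\le C\vep(\Pi).
\]
\end{proposition}

We first derive the theorems and the corollary from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:berman}]
Take $\Pi=0$. Then $\vep(\Pi)=0$ by \eqref{eq:berman}. Stationarity and
\eqref{eq:local} give $\sum_t\EE\Psi_t\to\int_0^1\int F_r\,d\mm\,dr$. By
\eqref{eq:range}, extending the sum in $F_r$ to all $j\ge1$ does not change its
$\mm$-integral. After this extension the sum in Lemma \ref{lem:cluster}
telescopes, and
\begin{equation}\label{eq:telescope}
\int F_r\,d\mm=\vartheta\int_\bbr e^{-x}\,
\EE\Bigl[1-\exp\Bigl\{-\sum_jg(r,x+\Delta_j^*)\Bigr\}\Bigr]dx .
\end{equation}
The integral of the right side over $r$ is $-\log\EE e^{-\mathcal N(g)}$.
Proposition \ref{prop:comp} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hermite}]
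The integral $\int(s-x)_+^{\beta/2-1}(s'-x)_+^{\beta/2-1}dx$ is a constant
multiple of $|s-s'|^{\beta-1}$. Hence, for $t\ge2$ and $1\le r\le q$,
\[
|f_0\otimes_rf_t|\le C(t-1)^{r(\beta-1)}
\int_0^1\!\!\int_0^1|s-s'|^{(q-r)(\beta-1)}ds\,ds'\le Ct^{\beta-1}.
\]
By \eqref{eq:NR}, condition \eqref{eq:berman} holds.

Let $h\in K(f_t)$, and let $\bar h$ be its pointwise absolute value. Since
$f_t\ge0$, also $\bar h\in K(f_t)$, so
$\bar h=f_t\otimes_{q-1}\bar h^{\otimes(q-1)}$. The kernel $f_t$ is positive on
$(-\infty,t+1)^q$ and zero elsewhere. It follows that $\{h\ne0\}=(-\infty,t+1)$
up to a null set. The sets $K(f_t)$ are therefore disjoint, and Theorem
\ref{thm:joint} (i) gives $\Delta_t=-\infty$ for all $t\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We write $U^t$ also for its tensor powers.

\emph{Step 1: the shared part of the noise.}
Let $\bar S_n=n^{-1}\sum_{t=1}^nU^tS$. Then
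\[
(\log n)\,S^*U^{-s}\bar S_n\to B
\]
in Hilbert--Schmidt norm, uniformly in $1\le s\le2n$. Indeed, the terms with
$|t-s|\le n/(\log n)^2$ contribute $O(1/\log n)$, and $\log|t-s|\sim\log n$ for
the others. Averaging over $s\le n$ gives $(\log n)\bar S_n^*\bar S_n\to B$, so
$B$ is self-adjoint and nonnegative. Write
$B=\sum_i\mu_i\varphi_i\otimes\varphi_i$ with $\mu_i>0$ and orthonormal
$\varphi_i$. Fix a finite $N$ not exceeding the rank of $B$, and let $B_N$ be the
sum of the first $N$ terms.

The Gram matrix of the vectors $(\log n/\mu_i)^{1/2}\bar S_n\varphi_i$, $i\le N$,
tends to the identity. Let $v_1,\dots,v_N$ be their Gram--Schmidt
orthonormalization. Uniformly in $1\le s\le2n$,
\begin{equation}\label{eq:v}
u\,S^*U^{-s}v_i\to\chi_i:=\sqrt{2\mu_i}\,\varphi_i .
\end{equation}
Let $\Pi$ be the projection onto the span of the $v_i$. By \eqref{eq:v},
$\pi_n\to0$ and $(\log n)S^*U^{-s}\Pi U^tS\to B_N$ uniformly in $s,t$. For any
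bounded $A$ we have $\|S_s^*AS_t\|_{\HS}=\|S^*U^{-s}AU^tS\|_{\HS}$. Thus $\Pi$ is
admissible for every $N$ once $M>\|B\|_{\HS}$, and
$\vep(\Pi)=\|B-B_N\|_{\HS}$.

\emph{Step 2: the mark of a cluster.}
Put $\kappa_i=\ip{\chi_i}{\Xi^{\otimes(q-1)}}$. We claim that
\begin{equation}\label{eq:mark}
\ip{U^j\chi_i}{\Xi^{\otimes(q-1)}}=\kappa_i\quad\text{on }\{\Delta_j>-\infty\}.
\end{equation}
On this event both $\Xi$ and $h=U^{-j}\Xi$ belong to $K$. By
\eqref{eq:lagrange},
\[
Bh^{\otimes(q-1)}=\lim_{t\to\infty}(\log t)S^*U^th
=\lim_{t\to\infty}(\log t)S^*U^{t-j}\Xi=B\,\Xi^{\otimes(q-1)}.
\]
Taking the inner product with $\varphi_i$ proves \eqref{eq:mark}.

Regard $\mm$ as a measure on pairs $(z,\kappa)$, by using the joint law of
$(\Delta,\kappa)$ in its definition. The sequence
$(Z_t,(u^{1-q}I_{q-1}(U^t\chi_i))_i)_{t\in\bbz}$ is stationary. By
\eqref{eq:local} and \eqref{eq:mark}, the shift identity in the proof of Lemma
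\ref{lem:cluster} holds for functions of $(z,\kappa)$, with $\kappa$ left
unshifted. Consequently \eqref{eq:telescope} stays true when a nonnegative
function of $\kappa$ is inserted on both sides, $\kappa$ being computed from
$\Xi^*$ on the right.

\emph{Step 3: conditional exceedance probabilities.}
The vector $\zeta=(W(v_i))_{i\le N}$ is standard normal. Define functions on
$\bbr^N$ by
\[
\Lambda_{n,t}(\zeta)=n\,\EE[\Psi_t\mid\zeta],\qquad
\Lambda^N_r(\zeta)=\int F_r(z)\exp\Bigl\{\sum_{i\le N}
\bigl(\zeta_i\kappa_i-\kappa_i^2/2\bigr)\Bigr\}\,d\mm .
\]
We show that $\Lambda_{n,t}\to\Lambda^N_r$ in $L^2$ of the standard Gaussian
measure whenever $t/n\to r$. For $\Pi$-coupled copies,
\[
\EE\Lambda_{n,t}^2=n^2\EE_0\bigl[\Psi_t(W^1)\Psi_t(W^2)\bigr],\qquad
\EE|\nabla\Lambda_{n,t}|^2=n^2\EE_0\ip{D\Psi_t(W^1)}{\Pi D\Psi_t(W^2)}.
\]
By \eqref{eq:grad} and \eqref{eq:adm}, the variables
$\ip{DZ_s(W^1)}{\Pi DZ_{s'}(W^2)}$ have bounded $L^{u^2}$ norms. Proposition
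\ref{prop:two} with $\tau=0$ now shows that both expressions are bounded. A
bounded set in the Gaussian Sobolev space over $\bbr^N$ is relatively compact in
$L^2$, as one sees from Hermite expansions. It therefore suffices to test against
the total family $e^{y\cdot\zeta-|y|^2/2}$, $y\in\bbr^N$. Put $v=\sum y_iv_i$. By
the Cameron--Martin formula, we have to prove that
\begin{equation}\label{eq:tilt}
n\,\EE\Psi_t(W+v)\to\int F_r(z)\,e^{y\cdot\kappa}\,d\mm,
\qquad\text{where }y\cdot\kappa=\sum_{i\le N}y_i\kappa_i .
\end{equation}

Let $\chi=\sum y_i\chi_i$ and $V_s=u^{1-q}I_{q-1}(U^s\chi)$. We have
$f_s\otimes_1v=U^sS^*U^{-s}v$. By \eqref{eq:v}, $|uf_s\otimes_1v-U^s\chi|\to0$,
and $|f_s\otimes_lv^{\otimes l}|=O(1/u)$ for all $l\ge1$. Hence
\eqref{eq:hyper} and \eqref{eq:shift} give, uniformly in $1\le s\le2n$,
\[
\|Z_s(W+v)-Z_s-V_s\|_{u^2}\to0,\qquad\|V_s\|_{u^2}=O(1).
\]
A random variable exceeds $e$ times its $L^{u^2}$ norm with probability at most
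$e^{-u^2}=o(1/n)$. So, outside an event of probability $o(1/n)$, for
$t\le s\le t+m$ we have $Z_s(W+v)=Z_s+V_s+o(1)$, and $V_s$ is bounded by a
constant. There $\Psi_t(W+v)$ vanishes unless $Z_t$ exceeds a fixed level. We may
thus insert a continuous cutoff in $Z_t$, discard the $o(1)$ terms, and apply
stationarity and \eqref{eq:local}. The left side of \eqref{eq:tilt} converges to
\[
\int_\bbr e^{-x}\,\EE F_r\Bigl(\bigl(x+\Delta_j+
\ip{U^j\chi}{\Xi^{\otimes(q-1)}}\bigr)_j\Bigr)dx
=\int_\bbr e^{-x}\,\EE F_r(x+y\cdot\kappa+\Delta)\,dx,
\]
by \eqref{eq:mark}. A translation of $x$ gives \eqref{eq:tilt}.

\emph{Step 4: conclusion.}
Proposition \ref{prop:comp} and Step 3 give
\[
\limsup_{n\to\infty}\Bigl|\EE e^{-\mathcal N_n(g)}
-\EE\exp\Bigl\{-\int_0^1\Lambda_r^N(\zeta)\,dr\Bigr\}\Bigr|\le C\|B-B_N\|_{\HS},
\]
where now $\zeta_1,\zeta_2,\dots$ are any independent standard normal variables.
Realize $G$ as $\sum_i\sqrt{\mu_i}\ip{\varphi_i}{h^{\otimes(q-1)}}\zeta_i$, and
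let $N$ increase to the rank of $B$. Given $\Xi$, the exponential in
$\Lambda^N_r$ is an $L^2$-bounded martingale with limit $e^{Y(\Xi)}$. By Step 2,
$\EE e^{-\mathcal N_n(g)}$ converges to
\[
\EE\exp\Bigl\{-\vartheta\int_0^1\!\!\int_\bbr e^{-x}\,\EE\Bigl[e^{Y(\Xi^*)}
\bigl(1-e^{-\sum_jg(r,x+\Delta_j^*)}\bigr)\Bigm|G\Bigr]dx\,dr\Bigr\}.
\]
After a translation of $x$ by $Y(\Xi^*)$, this is the Laplace functional of the
limit in \eqref{eq:cox}. Given $G$, the cluster maxima $(T_i,P_i+Y(\Xi_i^*))$
form a Poisson process with mean measure $\vartheta\Lambda\,dr\,e^{-x}dx$. This
identifies the limiting sup-measure.
\end{proof}

It remains to prove the two propositions. We begin with a form of
\eqref{eq:grad}. Suppose that $A$ and $A'$ are combinations of $\Id$ and $\Pi$
with coefficients in $[-1,1]$. Expand the contractions of order $r\ge2$ in
\eqref{eq:grad} accordingly. A term without $\Pi$ has norm at most $\rho(t-s)$,
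and every other term has norm at most $\pi_n^2$. Dividing by $a_n^2$, we obtain
for $A$-coupled copies and $1\le s,t\le2n$
\begin{equation}\label{eq:gradZ}
\bigl\|\ip{DZ_s(W^1)}{A'DZ_t(W^2)}\bigr\|_{u^2}
\le C_q\bigl(u^2\|S_s^*A'S_t\|_{\HS}+\rho(t-s)+\pi_n^2\bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We first check that
\begin{equation}\label{eq:one}
\EE w(Z_0)\le C/n .
\end{equation}
For $0\le x\le u^2/(2q)$ we have $u^2\ge(b_n-a_nx)^{2/q}\ge u^2-qx\ge u^2/2$, so
Theorem \ref{thm:tail} gives $n\PP\{Z_0>-x\}\le Ce^{qx/2}$. For larger $x$ we
have $n\le e^{u^2}\le e^{2qx}$. Thus $n\PP\{Z_0>-x\}\le Ce^{2qx}$ for all
$x\ge0$. Since $w(z)\le\min(1,e^{3qz})$, \eqref{eq:one} follows.

Fix $s,t,\tau$, and let $\Omega=w(Z_s(W^1))w(Z_t(W^2))$. For $0\le\sigma\le1$ let
$\psi(\sigma)=n^{-2}+\EE\Omega$, computed under the $\sigma A_\tau$-coupling.
Since $0\le\Omega\le1$ and $n^{2/u^2}\to e$, H\"older's inequality gives, under
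the same coupling,
\begin{equation}\label{eq:holder}
\EE[\Omega|V|]\le\psi(\sigma)^{1-1/u^2}\|V\|_{u^2}\le3\psi(\sigma)\|V\|_{u^2}.
\end{equation}
Differentiate $\psi$ by \eqref{eq:interp}, with $A'=A_\tau$. We have
$|w'|\le3qw$ and
$\|S_s^*A_\tau S_t\|_{\HS}\le\tau\rho_1(t-s)+M/\log n$. Hence
\eqref{eq:holder} and \eqref{eq:gradZ} give
\[
\psi'(\sigma)\le9q^2\,\EE\bigl[\Omega\,|\ip{DZ_s(W^1)}{A_\tau DZ_t(W^2)}|\bigr]
\le\bigl(C_*\tau\rho_1(t-s)\log n+C\bigr)\psi(\sigma).
\]
At $\sigma=0$ the copies are independent, so $\psi(0)\le Cn^{-2}$ by
\eqref{eq:one}. Gronwall's inequality gives
$\psi(1)\le Cn^{-2+C_*\tau\rho_1(t-s)}$. Now use \eqref{eq:holder} with
$\sigma=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Fix $\ell>m$. Divide $\{1,\dots,n\}$ into blocks $J$ of $\ell$ consecutive
integers, separated by gaps of $m$ integers. At most $nm/\ell+\ell+m$ indices
are left over. Put $\Phi_J=\exp\{-\sum_{t\in J}g(t/n,Z_t)\}$. Since
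$\PP\{Z_t>x_0\}\le C/n$,
\begin{equation}\label{eq:c1}
\Bigl|\EE e^{-\mathcal N_n(g)}-\EE\prod_J\Phi_J\Bigr|\le Cm/\ell+o(1).
\end{equation}

Give each block its own copy of $W$, and let the copies be $A_\tau$-coupled. The
mean of the product of the $\Phi_J$ equals $\EE\prod_J\Phi_J$ at $\tau=1$, and
$\EE\prod_J\EE[\Phi_J\mid\Pi W]$ at $\tau=0$. By \eqref{eq:interp} and
$|\partial_zg|\le Cw$, the two values differ by at most
\[
C\sum_{\substack{1\le s,t\le n\\t-s\ge m}}\sup_{0\le\tau\le1}
\EE_\tau\Bigl[w(Z_s(W^1))\,w(Z_t(W^2))\,
\bigl|\ip{DZ_s(W^1)}{(\Id-\Pi)DZ_t(W^2)}\bigr|\Bigr].
\]
We bound the terms by Proposition \ref{prop:two} and \eqref{eq:gradZ}, in three
ranges.
\begin{enumerate}[label=(\alph*)]
\item There are at most $n^{3/2}$ terms with $t-s\le\sqrt n$. By the choice of
$m$, each is at most $Cn^{-7/4}\log n$.
\item There are at most $n^2/\log n$ terms with $\sqrt n<t-s<n/\log n$. Here
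$\rho_1(t-s)\le2M/\log n$, so each is at most $Cn^{-2}$.
\item Each remaining term is at most $Cn^{-2}(\vep(\Pi)+o(1))$.
\end{enumerate}
Therefore, with $C$ independent of $\ell$,
\begin{equation}\label{eq:c2}
\Bigl|\EE\prod_J\Phi_J-\EE\prod_J(1-x_J)\Bigr|\le C\vep(\Pi)+o(1),\qquad
x_J=\EE[1-\Phi_J\mid\Pi W].
\end{equation}
Proposition \ref{prop:two} with $\tau=0$ gives $\EE x_J^2\le C\ell^2n^{-2}$.
Since $0\le x_J\le1$,
\begin{equation}\label{eq:c3}
\EE\Bigl|\prod_J(1-x_J)-e^{-\sum_Jx_J}\Bigr|\le\sum_J\EE x_J^2\to0 .
\end{equation}

Finally, write
\[
1-\Phi_J=\sum_{t\in J}\bigl(1-e^{-g(t/n,Z_t)}\bigr)
\exp\Bigl\{-\sum_{s\in J,\,s>t}g(s/n,Z_s)\Bigr\}.
\]
Proposition \ref{prop:two} with $\tau=1$ gives
$\PP\{Z_t>x_0,Z_s>x_0\}\le Cn^{-7/4}$ for $s-t\ge m$. Also, $g$ is Lipschitz in
its first argument. So the $t$th summand differs from $\Psi_t$ by $o(1/n)$ in
$L^1$, uniformly, unless $t$ is one of the last $m$ indices of $J$. For those
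indices the difference is at most $C/n$, and so is $\EE\Psi_t$ for a leftover
index. Hence
\begin{equation}\label{eq:c4}
\EE\Bigl|\sum_Jx_J-\sum_{t=1}^n\EE[\Psi_t\mid\Pi W]\Bigr|\le Cm/\ell+o(1).
\end{equation}
Combine \eqref{eq:c1}--\eqref{eq:c4}, let $n\to\infty$, and then let
$\ell\to\infty$.
\end{proof}

\appendix

\section{Exact Tails and Conditional Limits}\label{sec:appA}

We prove Theorems \ref{thm:tail} and \ref{thm:joint} together. By scaling, let
$f=f_0$ satisfy $\lambda(f)=1$. We index the sequence by $i$, and write
$p_i=p_{f_i}$, $p=p_0$ and $X=X_0$. For Theorem \ref{thm:tail} alone one may take
all the $f_i$ equal to $f$.

Given a small $\vep>0$, choose a subspace $E\subset\HH$ of finite dimension
$d\ge2$ whose orthogonal projection $P$ satisfies $|f-P^{\otimes q}f|\le\vep$.
With $Q=\Id-P$, this implies
\begin{equation}\label{eq:small}
\|QS_f\|_{\HS}\le\vep .
\end{equation}
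In Steps 1--4 the constants $C$, $C_1$ and $\delta$ depend only on $q$ and $|f|$,
and not on $\vep$ or $E$. Finitely many smallness conditions will be imposed on
$\vep$, which is then fixed.

\medskip\noindent\emph{Step 1: splitting the noise.}
Let $\xi$ be the standard normal vector in $E$ given by $\ip\xi h=W(Ph)$. It is
independent of $W'(h)=W(Qh)$. A multiple integral $F$ is a polynomial in $\xi$
whose coefficients are functions of $W'$. For $h\in\HH$, let $F[h]$ be its value
when $\xi$ is replaced by $Ph$ and $W'$ is shifted by $Qh$. In particular
$F=F[\xi]$. Setting $\xi=0$ in \eqref{eq:shift} gives
\begin{equation}\label{eq:expand}
\begin{gathered}
X_i[h]=p_i(h)+\sum_{j=1}^q\ip{R_{i,j}}{h^{\otimes(q-j)}},\\
\ip{R_{i,1}}{h^{\otimes(q-1)}}=W'(\nabla p_i(h)).
\end{gathered}
\end{equation}
Here $R_{i,j}$ is $\binom qj$ times the integral of $f_i$ in $j$ of its
variables, evaluated at $\xi=0$. It is an $\HH^{\odot(q-j)}$-valued polynomial of
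degree at most $j$ in $W'$. Its component of degree $j$ arises by applying $Q$ to
each of the $j$ variables of integration. For $i=0$ that component has $L^2$ norm
at most $C\vep$, by \eqref{eq:small}. Put
\[
R=\sum_{j=1}^q|R_{0,j}|^{1/j}.
\]
By \eqref{eq:hyper}, $\limsup_{r\to\infty}r^{-1/2}\|R\|_r\le C\vep^{1/q}$, since
the components of lower degree do not contribute to the limit. Consequently
\begin{equation}\label{eq:expmom}
\EE e^{LR^2}<\infty,\quad\text{where }L=L(\vep)\to\infty\text{ as }\vep\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: an analytic manifold through the maximizers.}
Let $\theta$ be a unit vector of $E$ with $p(\theta)>2/3$. There is a ball about
the origin of $E^\perp$, with radius depending only on $q$ and $|f|$, on which
$p(\theta+v)\ge1/2$. On this ball, by \eqref{eq:small}, the map
\[
v\mapsto\frac{(1+|v|^2)\,Q\nabla p(\theta+v)}{q\,p(\theta+v)}
\]
and its derivative are bounded by $C\vep$. For small $\vep$ it has a unique fixed
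point $v(\theta)$ in the ball, and $|v(\theta)|\le C\vep$. The implicit function
theorem shows that $v(\theta)$ is analytic in $\theta$. By homogeneity, the fixed
point equation says that the unit vector
$h=h(\theta)=(\theta+v(\theta))/(1+|v(\theta)|^2)^{1/2}$ satisfies
\begin{equation}\label{eq:crit}
Q\nabla p(h)=q\,p(h)\,Qh .
\end{equation}

Let $\Theta=\{\theta\in E:|\theta|=1,\ p(\theta)\ge3/4\}$. For small $\vep$ we
have $1/2\le p(h(\theta))\le1$ on $\Theta$. If $h\in K(f)$, then $|Qh|\le\vep$ by
\eqref{eq:lagrange} and \eqref{eq:small}, and \eqref{eq:crit} holds. By
uniqueness, $h=h(\theta)$ for $\theta=Ph/|Ph|$, which is an interior point of
$\Theta$. Thus
\[
\psi(\theta)=\tfrac12\bigl(p(h(\theta))^{-2/q}-1\bigr)
\]
is nonnegative, analytic near $\Theta$, and zero at an interior point. Put
\[
\mathcal L(u)=\int_\Theta e^{-u^2\psi(\theta)}d\theta,\qquad
\nu_u(d\theta)=\mathcal L(u)^{-1}e^{-u^2\psi(\theta)}d\theta,
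\]
where $d\theta$ is surface measure. Lemma \ref{lem:laplace} applies to these
objects.

\medskip\noindent\emph{Step 3: the other directions.}
If $\xi/|\xi|\notin\Theta$, then \eqref{eq:expand} and Young's inequality give
$X\le\frac45|\xi|^q+CR^q$. In that case $X>u^q$ implies
$(4/5)^{2/q}|\xi|^2+CR^2>u^2$. Fix $a$ with $1<2a<(5/4)^{2/q}$. For small $\vep$,
the exponential Markov inequality and \eqref{eq:expmom} give
\begin{equation}\label{eq:outside}
\PP\{X>u^q,\ \xi/|\xi|\notin\Theta\}=O(e^{-au^2}).
\end{equation}

\medskip\noindent\emph{Step 4: a change of variables.}
Let $\Phi$ be a bounded measurable function of finitely many multiple integrals,
and define $\Phi[h]$ by substitution. Write $\xi=r\theta$, shift $W'$ by
$rv(\theta)$ using the Cameron--Martin formula, and put $s=r(1+|v|^2)^{1/2}$. With
$h=h(\theta)$ and $\eta=W'(h)$, this gives
\begin{equation}\label{eq:polar}
\EE[\Phi;\ \xi/|\xi|\in\Theta]=\int_\Theta\omega(\theta)\,
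\EE\int_0^\infty s^{d-1}e^{-s^2/2-s\eta}\,\Phi[sh]\,ds\,d\theta,
\end{equation}
where $\omega(\theta)=(2\pi(1+|v(\theta)|^2))^{-d/2}$. By \eqref{eq:expand} and
\eqref{eq:crit}, the coefficient of $s^{q-1}$ in $X[sh]$ is $qp(h)\eta$. In
particular $|\eta|\le R$, and $\eta$ is continuous in $\theta$. The substitution
$t=s+\eta$ completes the square in \eqref{eq:polar}, and at the same time removes
the term of degree $q-1$:
\[
X[sh]=p(h)\Bigl(t^q+\sum_{j=2}^qc_jt^{q-j}\Bigr),\qquad|c_j|\le CR^j .
\]
The bracket is at most $|t|^q+C(R^2|t|^{q-2}+R^q)\le(t^2+C_1R^2)^{q/2}$.
Therefore
\begin{equation}\label{eq:dom}
X[sh]>u^q\quad\text{implies}\quad t^2+C_1R^2\ge u^2(1+2\psi(\theta)).
\end{equation}

Choose $0<\delta\le1/2$ with $C_1\delta^2\le1/2$. The event $R>\delta u$
contributes to the right side of \eqref{eq:polar} at most a constant times
$\EE[e^{R^2};R>\delta u]$. This is $O(e^{-u^2})$ if $L\ge1+\delta^{-2}$. On the
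event $\{R\le\delta u,\ X[sh]>u^q\}$ we have $t>\eta\ge-u/2$ and $t^2\ge u^2/2$,
so $t\ge u/\sqrt2$. There we substitute
\[
t^2=u^2(1+2\psi(\theta))+2z .
\]
Together with \eqref{eq:outside}, this yields
\begin{equation}\label{eq:master}
\EE[\Phi;\ X>u^q]=u^{d-2}e^{-u^2/2}\mathcal L(u)\int_\Theta\mathcal G_u\,d\nu_u
+O(e^{-au^2}),
\end{equation}
where
\[
\mathcal G_u(\theta)=\omega(\theta)\,\EE\int\frac{s^{d-1}}{t\,u^{d-2}}\,
e^{-z+\eta^2/2}\,\Phi[sh]\,
\one_{\{X[sh]>u^q,\ R\le\delta u,\ t\ge u/\sqrt2\}}\,dz .
\]
In this integral $s\le2t$ and $t^2\le2u^2+2|z|$. By \eqref{eq:dom}, for all
$\theta\in\Theta$ and $u\ge1$ the integrand is bounded by a constant times
\begin{equation}\label{eq:envelope}
(1+|z|)^de^{-z+R^2/2}\one_{\{z\ge-C_1R^2\}} .
\end{equation}
This bound is integrable with respect to $dz\times d\PP$ if $L>C_1+1$. We now fix
$\vep$.

\medskip\noindent\emph{Step 5: the limit of $\mathcal G_u$.}
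Let
\[
y_i=u^2\bigl(1-p_i(h)\bigr),\qquad w_i=Q\bigl(\nabla p_i(h)-qp_i(h)h\bigr).
\]
We have $w_0=0$ by \eqref{eq:crit}. The vector inside the last bracket is the
gradient of $p_i$ along the unit sphere. Along great circles, $p_i$ is at most
$1$ and has a bounded second derivative. Taylor's formula therefore gives
\begin{equation}\label{eq:w}
|uw_i|^2\le C(q,f_i)\,y_i .
\end{equation}
Fix an orthonormal basis $(e_l)$ of $E^\perp$. Define the \emph{state} of
$(\theta,u)$ to be the countable list
\[
\theta,\qquad y_i,\qquad u\ip{w_i}{e_l},\qquad u^2\ip{w_i}{w_j},
\]
whose scalar entries are regarded as points of $[-\infty,\infty]$.

Consider a sequence of pairs $(\theta,u)$ along which $u\to\infty$, the state
converges, and $y_0$ stays bounded. Then $h(\theta)$ converges to a point of
$K(f)$. For fixed $z$ we have $t^q=u^q+(y_0+qz+o(1))u^{q-2}$. Put
\[
\chi_i=\ip{R_{i,2}}{h^{\otimes(q-2)}}-\binom q2p_i(h)\eta^2,
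\]
which is continuous in $\theta$. Inserting $s=t-\eta$ in \eqref{eq:expand} gives
\[
X_i[sh]=p_i(h)t^q+W'(w_i)t^{q-1}+\bigl(\chi_i-(q-1)\eta W'(w_i)\bigr)t^{q-2}
+O_P(u^{q-3}).
\]
Hence
\begin{align*}
\frac{X_i[sh]-u^q}{u^{q-2}}={}&-y_i+p_i(h)(y_0+qz)+(1+o(1))W'(uw_i)\\
&+\chi_i-(q-1)\eta W'(w_i)+o_P(1).
\end{align*}

If $y_i\to\infty$, this tends to $-\infty$ in probability, by \eqref{eq:w}. In
that case we set $\Delta_i=-\infty$. For the other indices, $p_i(h)\to1$ and
$w_i\to0$. The covariances of the Gaussian family formed by the $W'(e_l)$ and
these $W'(uw_i)$ converge. So the $W'(uw_i)$ converge in law, jointly with any
fixed functions of $W'$, to Gaussian variables $N_i$. The joint law of $W'$ and
the $N_i$ is determined by the limiting state. For these indices we set, at the
limiting state,
\[
\Delta_i=(y_0-y_i+N_i+\chi_i-\chi_0)/q .
\]
In both cases $(X_i[sh]-u^q)/(qu^{q-2})\Rightarrow z+\chi_0/q+\Delta_i$, jointly.
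Moreover $\Delta_0=0$, and $\Delta_i$ is finite only if $p_i(h)=1$ in the limit.
The analogue of \eqref{eq:expand} for a kernel $g\in\HH^{\odot j}$ shows that
$u^{-j}I_j(g)[sh]\to\ip g{h^{\otimes j}}$ in probability.

Now let $\Phi$ be a bounded continuous function $\phi$ of finitely many of the
variables on the left side in Theorem \ref{thm:joint} (ii). For all but countably
many $z$, the indicator in $\mathcal G_u$ tends in probability to
$\one_{\{z+\chi_0/q>0\}}$. Also $s^{d-1}/(tu^{d-2})\to1$. Using the bound
\eqref{eq:envelope} and putting $x=z+\chi_0/q$, we obtain
\begin{equation}\label{eq:Glimit}
\mathcal G_u(\theta)\to\omega\,\EE\Bigl[e^{\eta^2/2+\chi_0/q}\int_0^\infty
e^{-x}\phi\bigl(x+\Delta,(\ip{g_l}{h^{\otimes j_l}})_l\bigr)\,dx\Bigr].
\end{equation}
The right side is evaluated at the limiting state and depends on the sequence
only through that state.

\medskip\noindent\emph{Step 6: conclusion.}
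Each entry of the state is a power of $u$ times a function that is analytic near
$\Theta$. By Lemma \ref{lem:laplace}, the law of the state under $\nu_u$
converges as $u\to\infty$, and $y_0\le qu^2\psi$ is tight. Along any sequence
$u\to\infty$, realize this convergence almost surely by Skorohod's theorem. The
functions $\mathcal G_u$ are uniformly bounded. Hence $\int\mathcal G_u\,d\nu_u$
converges to the mean of the right side of \eqref{eq:Glimit} under the limiting
law of the state.

For $\phi=1$ this mean is finite and positive. Since $a>1/2$, Theorem
\ref{thm:tail} follows from \eqref{eq:master} and the asymptotics of
$\mathcal L(u)$ in Lemma \ref{lem:laplace}. Dividing \eqref{eq:master} for a
general $\phi$ by the same formula for $\phi=1$ gives Theorem \ref{thm:joint}. The
law of $(\Xi,\Delta)$ in that theorem is the law of $(h,\Delta)$ above, reweighted
in proportion to $\omega e^{\eta^2/2+\chi_0/q}$. \qed

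\section{Laplace Integrals with an Analytic Phase}\label{sec:appB}

A set or a function is \emph{globally subanalytic} if it is definable in the
ordered real field expanded by the restrictions to compact cubes of functions
analytic near those cubes. We use two facts.
\begin{enumerate}[label=(\alph*)]
\item If $A\subset\bbr^d\times(1,\infty)$ is globally subanalytic and has bounded
sections $A_u\subset\bbr^d$, then the volume of $A_u$ is a finite sum of products
of globally subanalytic functions of $u$ and logarithms of positive such
functions. See \citet{CLR}, or Theorem 1.3 of \citet{CM}.
\item A globally subanalytic function of one variable has a convergent Puiseux
expansion at infinity; see \citet{vdD}.
\end{enumerate}
It follows that, for large $u$, the volume in (a) is a polynomial in $\log u$
whose coefficients are convergent Puiseux series. It is therefore eventually
zero, or asymptotic to $cu^r(\log u)^k$ with $c>0$, $r$ rational and $k\ge0$ an
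integer. In particular, a ratio of two such volumes with a positive denominator
has a limit in $[0,\infty]$. By passing to cones, the same holds for the surface
measure of subsets of the sphere.

\begin{lemma}\label{lem:laplace}
Let $\Theta$ be a compact semialgebraic subset of the unit sphere of $\bbr^d$. Let
$\psi\ge0$ be analytic near $\Theta$ and vanish at an interior point of $\Theta$.
Put $\mathcal L(u)=\int_\Theta e^{-u^2\psi}d\theta$ and
$\nu_u=\mathcal L(u)^{-1}e^{-u^2\psi}d\theta$. As $u\to\infty$, the following
hold.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal L(u)\sim cu^{-r}(\log u)^k$ for some $c>0$, rational $r\ge0$ and
integer $k\ge0$.
\item The laws of $u^2\psi$ under $\nu_u$ are tight.
\item For globally subanalytic functions $\sigma_1,\sigma_2,\dots$ on
$\Theta\times(1,\infty)$, the law of $(\sigma_l(\cdot,u))_{l\ge1}$ under $\nu_u$
converges weakly in $[-\infty,\infty]^{\bbn}$.
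\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$ let $\mathcal V(u)$ be the surface measure of
$\{\theta\in\Theta:u^2\psi(\theta)\le1\}$. It is positive and bounded, so
$\mathcal V(u)\sim c'u^{-r}(\log u)^k$ with $r\ge0$. Hence
$\mathcal V(u/\sqrt s)/\mathcal V(u)\to s^{r/2}$ for every $s>0$. By Potter's
bounds and the boundedness of $\mathcal V$, this ratio is at most
$C(1+s)^{r/2+1}$ for all $s>0$ and all large $u$. Since
\[
\mathcal L(u)=\int_0^\infty e^{-s}\mathcal V(u/\sqrt s)\,ds,\qquad
\nu_u\{u^2\psi>T\}\le\frac1{\mathcal L(u)}\int_T^\infty
e^{-s}\mathcal V(u/\sqrt s)\,ds,
\]
we get $\mathcal L(u)\sim\Gamma(1+r/2)\mathcal V(u)$, and both (i) and (ii)
follow.

For (iii), let $O\subset\bbr^N$ be a product of intervals, and let
$\sigma=(\sigma_1,\dots,\sigma_N)$. Then
\[
\nu_u\{\sigma\in O\}=\frac{\mathcal V(u)}{\mathcal L(u)}\int_0^\infty e^{-s}\,
\frac{\mathrm{vol}\{\theta\in\Theta:u^2\psi(\theta)\le s,\ \sigma(\theta,u)\in O\}}
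{\mathcal V(u)}\,ds .
\]
For each fixed $s$ the inner ratio has a limit, and it obeys the same bound as
before. So $\nu_u\{\sigma\in O\}$ converges. A continuous function on
$[-\infty,\infty]^N$ is, on $\bbr^N$, a uniform limit of linear combinations of
indicators of such sets. Its integral against the law of $\sigma$ therefore
converges as well. This proves (iii), since $[-\infty,\infty]^{\bbn}$ is compact.
\end{proof}

\end{document}
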